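\documentclass[11pt]{article}
\usepackage[square,authoryear]{natbib}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{A positivity argument for the exponential map\\ and exact discrete nonholonomic mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that, for small time steps, the exponential map of any second-order differential equation is a diffeomorphism from a ball of velocities onto a neighbourhood of the initial point. The proof integrates in time two inequalities satisfied by the identity map. It needs no rescaling, estimate or fixed point theorem. We then deduce the construction of the exact discrete constraint submanifold and the exact discrete equations of a nonholonomic system.
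\end{abstract}

\noindent{\small {\it Mathematics Subject Classification.} 34B15, 37J60, 65P10, 70F25.\\
{\it Keywords.} exponential map, monotone maps, nonholonomic mechanics, discrete mechanics.}

\section{Introduction}

Variational integrators describe the state of a mechanical system by two positions, separated by a time step $h$, in place of a position and a velocity. Their error is measured against an exact discrete system, which samples the true motion \citep{MW,PC}. To define that system one has to recover the initial velocity from the two positions, that is, to invert the exponential map of a second-order differential equation (SODE).

For nonholonomic systems, exact discrete flows were considered by \citet{MP}, and an exact discrete Lagrangian theory was developed by \citet{AMM}. The latter rests on their Theorem 3.1: for any SODE, any point $q_0$ and all small $h>0$, the exponential map at $q_0$ is a diffeomorphism from an open set of velocities onto an open set containing $q_0$. There are two difficulties. The map is constant at $h=0$, so the inverse function theorem cannot be applied there. Moreover, a trajectory starting at rest need not stay at rest, so one must find a trajectory that returns to $q_0$ at time $h$.

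In \citet{AMM} the returning trajectory is taken from \citet{MMM16}, where it comes from the theory of boundary value problems in \citet{Hartman} (see also \citealp{MMM21}). Non-singularity is then obtained from an expansion in $h$ involving a Lie bracket. The simplest earlier proof that we know is the blow-up argument of \citet[Section 2]{CP}. It replaces the final position by the quotient $(q_1-q_0)/h$, extends the resulting map differentiably to $h=0$, inverts it there with $h$ as an additional variable, and undoes the substitution. A tubular neighbourhood of the diagonal and a semiglobal inverse function theorem make the result global.

Our point is that the singularity at $h=0$ does not have to be resolved. In a chart centred at $q_0$, the exponential map is $\int_0^h u_t\,dt$, where $u_t$ sends the initial velocity to the velocity at time $t$. The map $u_0$ is the identity, which has positive definite derivative and points outwards on the boundary of a ball. These two properties persist for small $t$ and survive integration, however short the interval. Together they give the theorem. Since only signs are involved, we never divide by $h$ or compare orders of magnitude.

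The closest precedent for this method is \citet[Section 2]{Bernard}, where the idea of integrating a positive definite derivative in time already appears. Bernard treats Hamiltonians on $T^*\R^n$ with bounded second derivatives that are uniformly convex in the momenta, and obtains positivity from estimates on the variational equation. It is also classical that a positive definite derivative implies injectivity on a convex set \citep{GN}, and that an outward-pointing map has a zero. What we add is that these two signs hold for every SODE, with no convexity and no estimates, and that they suffice. Both classical facts are reproved below in the form we need.

The paper is organized as follows. Section \ref{continuous} fixes the notation. In Section \ref{exponential} we prove the main result, Theorem \ref{main}, and construct the exact discrete constraint submanifold. In Section \ref{discrete} we derive from it, for completeness, the two theorems of \citet[Section 5]{AMM} on the exact discrete dynamics. Section \ref{conclusion} contains final comments.

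Manifolds are finite-dimensional, and all data are of class $C^\infty$ except in Remark \ref{regularity}.

\section{Continuous mechanics}\label{continuous}

\subsection{Second-order differential equations}

Let $Q$ be a manifold of dimension $n$ and $\tau:TQ\to Q$ its tangent bundle. A vector field $\Gamma$ on $TQ$ is a \textit{SODE} if its flow $\phi_t$ satisfies
\begin{equation}\label{sode}
\frac{d}{dt}\,\tau(\phi_t(v))=\phi_t(v).
\end{equation}
As for any vector field, the flow is defined and smooth on an open subset of $\R\times TQ$ containing $\{0\}\times TQ$. The \textit{exponential maps} at time $h$ are
\[
\exp_{h,q}(v)=\tau(\phi_h(v))\in Q,\qquad \exp_h(v)=(q,\exp_{h,q}(v))\in Q\times Q,
\]
for those $v\in T_qQ$ whose integral curve exists on $[0,h]$. This is all that Theorem \ref{main} requires.

\subsection{Forced and nonholonomic systems}\label{nonholonomic}

Let $L:TQ\to\R$ be a Lagrangian whose Hessian in the velocities is non-singular, and let $\F L:TQ\to T^*Q$ be its fibre derivative. For a fibre-preserving map $F:TQ\to T^*Q$, the \textit{forced equations}
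\begin{equation}\label{forced}
\frac{d}{dt}\frac{\partial L}{\partial\dot q^i}-\frac{\partial L}{\partial q^i}=F_i(q,\dot q)
\end{equation}
can be solved for $\ddot q$ and define a SODE $\Gamma_{(L,F)}$.

Let $\D\subseteq TQ$ be a vector subbundle with annihilator $\D^o$, and put $l=L|_\D$. For $v\in\D_q$, the fibre derivative $\F l(v)\in\D_q^*$ is the restriction of $\F L(v)$ to $\D_q$. A motion of the \textit{nonholonomic system} $(Q,L,\D)$ is a curve with velocity in $\D$ for which the left-hand side of \eqref{forced} lies in $\D^o$. We assume that the system is \textit{regular}, that is, $\F l$ is a local diffeomorphism. The motions are then the trajectories of a vector field $\Gamma_{nh}$ on $\D$, and they satisfy \eqref{forced} with a reaction force $F_{nh}:\D\to\D^o$ \citep{LM}.

Let $F:TQ\to T^*Q$ be any fibre-preserving extension of $F_{nh}$, for instance its composition with a bundle projection $TQ\to\D$. Along $\D$, the fields $\Gamma_{(L,F)}$ and $\Gamma_{nh}$ solve the same equations for $\ddot q$, so they agree. As $\D$ is closed in $TQ$, the flow of $\Gamma_{(L,F)}$ preserves $\D$ and restricts to the flow of $\Gamma_{nh}$.

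\section{The exponential map}\label{exponential}

The following statement is Theorem 3.1 of \citet{AMM}, with the addition that $V$ does not depend on $h$.

\begin{theorem}\label{main}
Let $\Gamma$ be a SODE and $q_0\in Q$. There are an open neighbourhood $V$ of $0$ in $T_{q_0}Q$ and a number $h_0>0$ such that, for every $0<h\le h_0$, the map $\exp_{h,q_0}$ is defined on $V$ and is a diffeomorphism from $V$ onto an open set $U\subseteq Q$ containing $q_0$. In particular, $T_v\exp_{h,q_0}$ is non-singular for every $v\in V$.
\end{theorem}

\begin{proof}
Take a chart centred at $q_0$. Let $V$ be any open ball centred at $0$ in $T_{q_0}Q=\R^n$ and $B$ its closure. Write $u_t(v)\in\R^n$ for the velocity coordinates of $\phi_t(v)$. Consider two conditions on a map $f:B\to\R^n$:
\begin{align}
\xi\cdot Df(v)\,\xi&>0\quad\text{for } v\in B,\ |\xi|=1,\tag{a}\label{a}\\
v\cdot f(v)&>0\quad\text{for } v\in\partial B.\tag{b}\label{b}
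\end{align}
They are strict inequalities on compact sets, and they hold for $u_0=\mathrm{id}$. So there is $h_0>0$ such that, for $0\le t\le h_0$, the set $\phi_t(B)$ is defined and lies over the chart, and $u_t$ satisfies \eqref{a} and \eqref{b}. For $0<h\le h_0$, equation \eqref{sode} gives
\[
f:=\exp_{h,q_0}|_B=\int_0^h u_t\,dt,
\]
so $f$ satisfies \eqref{a} and \eqref{b} too.

By \eqref{a}, $Df$ is non-singular. Also $f$ is injective, since $\xi\cdot f$ increases strictly along every segment of $B$ with direction $\xi$. Hence $f$ is a diffeomorphism from $V$ onto an open set $U$.

Finally, let $v$ minimize $|f|^2$ on $B$, and suppose that $f(v)\ne0$. For small $s>0$ the point $v-sf(v)$ lies in $B$, by \eqref{b} if $v\in\partial B$. But by \eqref{a},
\[
\frac{d}{ds}\Big|_{s=0}\big|f\big(v-sf(v)\big)\big|^2=-2\,f(v)\cdot Df(v)f(v)<0,
\]
which contradicts minimality. Thus $f(v)=0$, and $v\in V$ by \eqref{b}. This says that $q_0\in U$.
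\end{proof}

\begin{remark}\label{regularity}
The radius of $V$ is arbitrary, with $h_0$ depending on it. Only one derivative of the flow was used. Hence the proof applies to a SODE of class $C^k$ for any $k\ge1$, and gives a $C^k$ diffeomorphism.
\end{remark}

\begin{example}
For $\ddot q=1-q$ on $\R$ and $q_0=0$ we have
\[
u_t(v)=\sin t+v\cos t,\qquad \exp_{h,0}(v)=1-\cos h+v\sin h.
\]
With $B=[-r,r]$, the proof allows any positive $h_0<\arctan r$. The returning trajectory has initial velocity $-\tan(h/2)$. Some bound on $h$ is necessary, since $\exp_{\pi,0}$ is constant.
\end{example}

Next we let the base point vary. No further tool is needed, because injectivity of $\exp_h$ can be checked one fibre at a time.

\begin{proposition}\label{uniform}
Let $\Gamma$ be a SODE and $W\subseteq TQ$ an open set with compact closure. For all small $h>0$, the map $\exp_h$ is a diffeomorphism from $W$ onto an open subset of $Q\times Q$.
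\end{proposition}

\begin{proof}
Cover $\tau(\overline W)$ by finitely many compact sets $C$, each inside a chart. For each $C$, choose a closed ball $B$ with $\overline W\cap\tau^{-1}(C)\subseteq C\times B$. Since $C\times B$ is compact, there is $h_0>0$ such that the velocity maps $u_t(q,\cdot)$ are defined on $B$ and satisfy \eqref{a} for all $q\in C$ and $0\le t\le h_0$. Then $\exp_{h,q}=q+\int_0^hu_t(q,\cdot)\,dt$ satisfies \eqref{a} for $0<h\le h_0$. Taking the least of these numbers $h_0$, we find as before that every $\exp_{h,q}$ is injective and non-singular on $W\cap T_qQ$.

The first component of $\exp_h$ is $\tau$. So two vectors with the same image lie in one fibre, and the kernel of $T\exp_h$ is tangent to the fibres. Hence $\exp_h|_W$ is an injective immersion between manifolds of equal dimension.
\end{proof}

From now on $(Q,L,\D)$ is a regular nonholonomic system and $\Gamma=\Gamma_{(L,F)}$ is as in Section \ref{nonholonomic}. The \textit{nonholonomic exponential map} $\exp_h^{nh}$ is the restriction of $\exp_h$ to $\D$. It depends only on $\Gamma_{nh}$. We obtain Lemma 3.3 of \citet{AMM} on a domain that may be prescribed in advance.

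\begin{corollary}\label{embedding}
Let $\U$ be an open subset of $\D$ with compact closure. For all small $h>0$, the map $\exp_h^{nh}:\U\to Q\times Q$ is an embedding.
\end{corollary}

\begin{proof}
Write $\U=W\cap\D$, with $W$ open in $TQ$ and of compact closure. Restrict the diffeomorphism of Proposition \ref{uniform} to the submanifold $\U$.
\end{proof}

\begin{definition}
Fix $\U$, $W$ and $h$ as in this proof. The \textit{exact discrete constraint submanifold} is $\M_h=\exp_h^{nh}(\U)$. The \textit{exact retractions} are the maps
\[
R^-=(\exp_h|_W)^{-1},\qquad R^+=\phi_h\circ R^-
\]
on the open set $\exp_h(W)$. Both send $\M_h$ into $\D$.
\end{definition}

\section{Exact discrete nonholonomic mechanics}\label{discrete}

The definitions and results of this section are those of \citet[Section 5]{AMM}, with the domains made explicit. Call a sequence $(q_0,\dots,q_N)$ \textit{admissible} if $(q_k,q_{k+1})\in\M_h$ for $0\le k<N$.

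\subsection{The exact discrete flow}

Put $\F^\pm l=\F l\circ R^\pm:\M_h\to\D^*$. The \textit{exact discrete nonholonomic equations} for an admissible sequence are
\begin{equation}\label{exact}
\F^+l(q_{k-1},q_k)=\F^-l(q_k,q_{k+1}),\qquad 0<k<N.
\end{equation}
The \textit{exact discrete flow} $\Phi=\exp_h^{nh}\circ R^+$ is defined at the points of $\M_h$ that $R^+$ sends into $\U$.

\begin{theorem}
Let $(q_0,\dots,q_N)$ be admissible, and let $c$ be the nonholonomic motion with initial velocity $R^-(q_0,q_1)$.
\begin{enumerate}
\item If the sequence is obtained by iterating $\Phi$, then it satisfies \eqref{exact}, and $q_k=c(kh)$ for $0\le k\le N$.
\item Suppose that $\F l$ is injective on an open set $\mathcal O\subseteq\D$ containing $\phi_t(\U)$ for $0\le t\le h$. Then every admissible solution of \eqref{exact} is obtained by iterating $\Phi$. Moreover $\F^+l=\bar\phi_h\circ\F^-l$, where $\bar\phi_t$ is the flow of $(\F l|_{\mathcal O})_*\Gamma_{nh}$.
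\end{enumerate}
\end{theorem}

\begin{proof}
Put $v_k=R^-(q_k,q_{k+1})$. Iterating $\Phi$ means that $v_k=\phi_h(v_{k-1})$ for $0<k<N$. In that case $(q_k,q_{k+1})=\exp_h(\phi_{kh}(v_0))=(c(kh),c(kh+h))$. Equations \eqref{exact} read $\F l(\phi_h(v_{k-1}))=\F l(v_k)$. They follow from $v_k=\phi_h(v_{k-1})$, and they imply it when $\F l$ is injective on $\mathcal O$. The last assertion is the identity $\F l\circ\phi_h=\bar\phi_h\circ\F l$ on $\U$, composed with $R^-$.
\end{proof}

The injectivity in the second item is what gives a meaning to the push-forward of $\Gamma_{nh}$. It holds whenever $\U$ and $h$ are small enough, because $\F l$ is a local diffeomorphism.

\subsection{The modified Lagrange-d'Alembert principle}

For $(q_0,q_1)\in\exp_h(W)$, let $c(t)=\tau(\phi_t(R^-(q_0,q_1)))$. This solution of \eqref{forced} joins $q_0$ to $q_1$ and depends smoothly on both. The \textit{exact discrete Lagrangian} and \textit{exact discrete forces} at $(q_0,q_1)$ are
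\[
L_d=\int_0^hL(\dot c)\,dt,\qquad
F_d^-=\int_0^h\Big\langle F(\dot c),\frac{\partial c}{\partial q_0}\Big\rangle dt,\qquad
F_d^+=\int_0^h\Big\langle F(\dot c),\frac{\partial c}{\partial q_1}\Big\rangle dt.
\]
An admissible sequence satisfies the \textit{modified Lagrange-d'Alembert principle} if
\[
\delta\sum_{k=0}^{N-1}L_d(q_k,q_{k+1})+\sum_{k=1}^{N-1}\big\langle F_d^+(q_{k-1},q_k)+F_d^-(q_k,q_{k+1}),\delta q_k\big\rangle=0
\]
whenever $\delta q_k\in\D_{q_k}$ and $\delta q_0=\delta q_N=0$. Since the $\delta q_k$ are independent, this means that
\begin{equation}\label{mla}
(D_2L_d+F_d^+)(q_{k-1},q_k)+(D_1L_d+F_d^-)(q_k,q_{k+1})\in\D^o_{q_k},\qquad 0<k<N.
\end{equation}

\begin{theorem}
For any extension $F$ of $F_{nh}$, an admissible sequence satisfies \eqref{mla} if and only if it satisfies \eqref{exact}.
\end{theorem}

\begin{proof}
We use the usual first variation computation (cf.\ \citealp{MW}). Vary the end points of $c$. By \eqref{forced} and the product rule,
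\[
\frac{d}{dt}\langle\F L(\dot c),\delta c\rangle=\delta\big(L(\dot c)\big)+\langle F(\dot c),\delta c\rangle.
\]
Integrating over $[0,h]$ and comparing the coefficients of $\delta q_1$ and $\delta q_0$ gives
\[
D_2L_d+F_d^+=\F L\circ R^+,\qquad D_1L_d+F_d^-=-\F L\circ R^-.
\]
So \eqref{mla} says that $\F L(R^+(q_{k-1},q_k))$ and $\F L(R^-(q_k,q_{k+1}))$ have the same restriction to $\D_{q_k}$. This is \eqref{exact}.
\end{proof}

\section{Conclusion and future work}\label{conclusion}

The invertibility of the exponential map and the existence of a returning trajectory both follow from two signs that pass through a time integral. The exact discrete nonholonomic equations then need only the first variation formula.

The proof works for as long as the velocity maps $u_t$ are defined in the chart and satisfy \eqref{a} and \eqref{b}. These conditions depend on the chart. It would be useful to know, for concrete nonholonomic systems, which coordinates allow the largest time step.

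\end{document}
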